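\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\begin{document}
\title[A short proof of the model for the coloured Jones polynomials]
{A short proof of the topological model for the coloured Jones polynomials}
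\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel proved that the coloured Jones polynomial $J_N(L,q)$ of a closed
$n$-braid is a graded intersection of two homology classes in a covering of
the space of configurations of $n(N-1)$ points in the $2n$-punctured disc.
We give a short, self-contained proof, for both specialised and globalised
classes. It uses neither Kohno's theorem nor a homological action of the
quantum group. The boundary of one quadrilateral in the disc gives a
three-term relation in homology, and iterating this relation produces the
$R$-matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The construction of Reshetikhin and Turaev \cite{RT} turns representations of
quantum groups into link invariants. From the $N$-dimensional simple module
$V_N$ of $U_q(sl(2))$ it produces the coloured Jones polynomial $J_N(L,q)$.
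Anghel \cite{An1} showed that this algebraic invariant is an intersection
pairing in a covering of a configuration space. The purpose of this paper is
to prove her theorem directly from the definitions.

\subsection*{Jones polynomial}
For $N=2$, models of this kind are due to Lawrence \cite{Law2} and Bigelow
\cite{Big1}. They are built on Lawrence's homological representations of the
braid groups \cite{Law1} and are verified through the skein relation.

\subsection*{Coloured Jones polynomials}
For an arbitrary colour, the proof in \cite{An1} rests on Kohno's theorem
\cite{Koh,Ito}. That theorem passes through the monodromy of the KZ connection
to identify Lawrence representations with highest weight spaces. Later, Martel
\cite{Mar1} realised whole tensor products of Verma modules in a relative
homology. His identification underlies the explicit model of \cite{An2} and
the intersection formula of \cite{Mar2}.

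\subsection*{Description of the topological tools}
Let $C_{r,m}$ be the space of $m$-element subsets of the $r$-punctured disc.
It has a covering $\tilde C_{r,m}$ with deck transformations $x$ and $d$.
The statements involve three objects over $\Z[x^{\pm1},d^{\pm1}]$, which are
defined in Sections \ref{S:law} and \ref{S:pair}:
\begin{enumerate}
\item the Lawrence representation
$\HH_{r,m}\subseteq H^{\mathrm{lf}}_m(\tilde C_{r,m};\Z)$, spanned by
multiforks;
\item the dual space
$\HH^\partial_{r,m}\subseteq H_m(\tilde C_{r,m},\partial\tilde C_{r,m};\Z)$,
spanned by barcodes;
\item the graded intersection pairing $\langle\ ,\ \rangle$ between them.
\end{enumerate}

\subsection*{The specific model}
Let $\Lambda\subset\Q(s,q)$ be the ring of rational functions that are regular
at $s=q=1$. We use the ring morphisms
\begin{align*}
\gamma&:\Z[x^{\pm1},d^{\pm1}]\to\Lambda, & x&\mapsto s^2,\quad d\mapsto -q^{-2},\\
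\delta_{N-1}&:\Lambda\to\Q(q), & s&\mapsto q^{N-1},\quad q\mapsto q,
\end{align*}
and $\alpha_{N-1}=\delta_{N-1}\circ\gamma$. A vertical bar denotes extension
of scalars. We write $w(\beta)$ for the exponent sum of a braid $\beta$, and
$\beta\cup\unit_n$ for $\beta$ with $n$ straight strands added on its right.

\begin{theorem}[Model with specialised homology classes, \cite{An1}]
\label{T:spec}
For all $n,N\geq1$ there are classes
\[
\tilde{\mathscr F}^N_n\in\HH_{2n,n(N-1)}|_{\alpha_{N-1}}
\quad\text{and}\quad
\tilde{\mathscr G}^N_n\in\HH^\partial_{2n,n(N-1)}|_{\alpha_{N-1}}
\]
such that the closure $L$ of any $\beta\in B_n$ satisfies
\[
J_N(L,q)=\frac{1}{[N]_q}\,q^{-(N-1)w(\beta)}\,
\big\langle(\beta\cup\unit_n)\tilde{\mathscr F}^N_n,
\tilde{\mathscr G}^N_n\big\rangle|_{\alpha_{N-1}}.
\]
\end{theorem}

\begin{theorem}[Model with globalised homology classes, \cite{An1}]
\label{T:glob}
The classes of Theorem \ref{T:spec} can be chosen as specialisations of classes
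\[
\mathscr F^N_n\in\HH_{2n,n(N-1)}
\quad\text{and}\quad
\mathscr G^N_n\in\HH^\partial_{2n,n(N-1)}|_{\gamma}
\]
such that the closure $L$ of any $\beta\in B_n$ satisfies
\[
J_N(L,q)=\frac{1}{[N]_q}\,q^{-(N-1)w(\beta)}\,
\delta_{N-1}\big\langle(\beta\cup\unit_n)\mathscr F^N_n,
\mathscr G^N_n\big\rangle .
\]
\end{theorem}

In \cite{An1}, $L$ is a knot and the globalised classes have coefficients in
$\Q(s,q)$. Here $L$ may be any link, and the coefficients lie in the subring
$\Lambda$, on which $\delta_{N-1}$ is everywhere defined.

\subsection*{Strategy}
The braid $\beta\cup\unit_n$ does not move the last puncture. We join that
puncture to the others by arcs $a_1,a_2,\dots$. Products of parallel copies of
these arcs, written as words, form a basis of the Lawrence representation.
The half twist $\sigma_k$ sends $b=a_{k+1}$ to $a=a_k$, and sends $a$ to a new
arc $c$. A quadrilateral with sides $c,b,a,a$ gives the relation
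\[
c\,a^j=y\;a^jb+(1-y)\;a^{j+1},\qquad y=x(-d)^j .
\]
It removes the copies of $c$ one at a time, and by Pascal's rule the outcome
is the $R$-matrix in a rescaled basis. The invariant is a weighted sum of
diagonal entries of $\beta$. The arcs going to the unused punctures turn this
sum into a single pairing.

\subsection*{Comparison to the earlier proofs}
Compared with \cite{An1}, we do without the KZ connection, highest weight
spaces, the inductive normalisation of the coevaluation and the passage from
generic to natural parameters.

The closest earlier argument is the combination of \cite{Mar1} and \cite{An2},
and we take ideas from both. Martel found the $R$-matrix in a basis of
``multi-arcs'' issuing from a boundary point, and our basis is a variant of
his. Opening one strand and storing the complementary indices $N-1-e_k$ on the
straight strands is the method of \cite{An2}. The simplification is in the
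identification of the braid action. The development in \cite{Mar1} goes
through a structure theorem for a relative homology, a calculus of diagrams
with handles, and homological operators for the generators of $U_q(sl(2))$.
For the present theorem, all of this is replaced by the quadrilateral of
Lemma \ref{L:quad} and the induction after it. Since our arcs start at a
puncture, we also never leave the module $\HH_{2n,n(N-1)}$ of the statement.
Those two papers prove further results, such as the quantum group action and
a model by explicit integral cycles, which we do not reprove.

The other ingredients have known sources. The triangle move in
Lemma \ref{L:span} is a usual fork rule (see \cite{Ito}). The duality between
multiforks and barcodes comes from \cite{Big2,An1}. Aligned configurations are
used to fix lifts in \cite{BM}. The coefficients in
Proposition \ref{P:twist} specialise to Bigelow's cabled bowling ball
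probabilities \cite{Big3}. We prove what we need of these facts. We quote only
the standard algebra involved in the definition of $J_N$.

\medskip
\noindent\textbf{Structure of the paper:}
Section \ref{S:rep} recalls the invariant. Sections \ref{S:law} and
\ref{S:pair} construct the basis and its dual. Section \ref{S:id} computes the
braid action, and Section \ref{S:model} proves the two theorems.

\section{Representation theory of \texorpdfstring{$U_q(sl(2))$}{Uq(sl(2))}}
\label{S:rep}

\subsection{The Verma module and its braiding}
We put $\N=\{0,1,2,\dots\}$ and
\[
[k]_q=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad
(y;t)_l=\prod_{k=0}^{l-1}(1-yt^k),\qquad
\binom il_{t}=\frac{(t;t)_i}{(t;t)_l\,(t;t)_{i-l}}.
\]
With $[k]_q!=[1]_q\cdots[k]_q$, the symmetric binomial coefficient is
\begin{equation}\label{E:binom}
\qbin il=\frac{[i]_q!}{[l]_q!\,[i-l]_q!}=q^{-l(i-l)}\binom il_{q^2}.
\end{equation}

Our conventions are those of \cite{JK}, which are also used in
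\cite{An1,An2}. The Verma module $\hat V$ is free over
$\Z[s^{\pm1},q^{\pm1}]$ with basis $v_0,v_1,\dots$. The generators $K$ and $E$
act by $Kv_i=sq^{-2i}v_i$ and $Ev_i=v_{i-1}$, where $v_{-1}=0$. The braiding is
\begin{multline}\label{E:R}
\mathscr R(v_i\otimes v_j)=s^{-i-j}\sum_{l=0}^{i}
q^{2(i-l)(j+l)+\frac{l(l-1)}2}\qbin{j+l}{l}\\
\cdot\prod_{k=0}^{l-1}\big(sq^{-j-k}-s^{-1}q^{j+k}\big)\;v_{j+l}\otimes v_{i-l}.
\end{multline}
Letting $\sigma_k$ act by $\mathscr R$ on the factors $k$ and $k+1$ defines a
representation $\varphi_n$ of $B_n$ on $\hat V^{\otimes n}$ which commutes
with the quantum group \cite[Theorem 7]{JK}.

\subsection{The coloured Jones polynomial}
Set $s=q^{N-1}$ and work over $\Q(q)$. Then $v_0,\dots,v_{N-1}$ span the
submodule $V_N$. The braiding preserves $V_N\otimes V_N$, since for
$j<N\leq j+l$ the factor $k=N-1-j$ in \eqref{E:R} vanishes.

\begin{definition}\label{D:J}
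The $N^{th}$ coloured Jones polynomial of the closure $L$ of $\beta\in B_n$ is
\[
J_N(L,q)=\frac1{[N]_q}\,q^{-(N-1)w(\beta)}\,
\tr\big(K^{\otimes n}\varphi_n(\beta)\ \text{on}\ V_N^{\otimes n}\big).
\]
\end{definition}

This trace is the composition of cups, braid and caps used in \cite{An1}. The
cup and the cap are the module morphisms
\begin{equation}\label{E:dual}
1\mapsto\sum_{i=0}^{N-1}v_i\otimes v_i^*,\qquad v\otimes f\mapsto f(Kv).
\end{equation}

\begin{notation}
For $e\in\N^n$, let $\beta_e\in\Z[s^{\pm1},q^{\pm1}]$ be the diagonal entry of
$\varphi_n(\beta)$ at the vector
$v_{e_1}\otimes\dots\otimes v_{e_n}\in\hat V^{\otimes n}$. Let
\[
\Omega=\{e\in\{0,\dots,N-1\}^n\mid e_1=N-1\},\qquad
\kappa_e=\prod_{k=2}^n\big(sq^{-2e_k}\big).
\]
\end{notation}

\begin{lemma}[Opening the first strand]\label{L:open}
We have
\[
J_N(L,q)=q^{-(N-1)w(\beta)}\,
\delta_{N-1}\Big(\sum_{e\in\Omega}\kappa_e\,\beta_e\Big).
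\]
\end{lemma}

\begin{proof}
Closing the strands $n,\dots,2$ with the morphisms \eqref{E:dual} gives a
module endomorphism of $V_N$. It is the partial trace of
$(1\otimes K^{\otimes(n-1)})\varphi_n(\beta)$ over these factors. It commutes
with $K$, so it is diagonal, and with $E$, so it is a scalar $\mu$. The trace
in Definition \ref{D:J} is therefore $\mu\tr(K)=\mu[N]_q$. Reading $\mu$ on
the vector $v_{N-1}$ gives the formula.
\end{proof}

\section{Lawrence representation}\label{S:law}

\subsection{Local system}
Fix $r\geq2$ and $m\geq 0$. Let $D_r$ be a closed disc in $\C$ with real
punctures $p_1<\dots<p_r$. To simplify the pictures, we push $p_r$ upwards by
an isotopy of the disc that preserves vertical lines. We then fix a horizontal
chord $S$ which separates $p_r$ from the other punctures.

A point of the covering $\tilde C_{r,m}$ is a configuration
$\{z_1,\dots,z_m\}\in C_{r,m}$ together with a choice of argument for each of
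the two numbers
\[
\prod_{i,k}(z_i-p_k),\qquad\prod_{i<j}(z_i-z_j)^2 .
\]
The deck transformations $x$ and $d$ add $2\pi$ to the first and to the second
argument respectively. So an anticlockwise turn of one point around a puncture
has monodromy $x$, and an anticlockwise exchange of two points has monodromy
$d$. For $m\geq2$ this is the covering of \cite{An1}. For $m\leq1$ it is
disconnected, so that both variables are kept. From now on
\[
t=-d,
\]
and a \emph{unit} is a monomial $\pm x^ud^v$.

The generator $\sigma_k\in B_r$ is the anticlockwise half twist supported near
the segment $[p_k,p_{k+1}]$. It acts on $\tilde C_{r,m}$ by the lift which
fixes the fibre over a base configuration in $\partial D_r$. This action
commutes with $x$ and $d$.

The configurations contained in $S$ form a contractible subspace of $C_{r,m}$.
We fix a lift $\tilde S$ of this subspace. For $k\leq r-2$, the support of
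$\sigma_k$ is a small disc below $S$, and any configuration in $S$ can be
joined to the base configuration outside this disc. Hence
\begin{equation}\label{E:fix}
\sigma_1,\dots,\sigma_{r-2}\ \text{ fix }\tilde S\text{ pointwise.}
\end{equation}

\subsection{Multiforks and fans}
An \emph{arc} is an embedded open interval in the interior of $D_r$ which
joins two distinct punctures. The product of $m$ disjoint arcs is an open
$m$-cell, embedded as a closed subset of $C_{r,m}$. An oriented lift of it
defines a Borel--Moore class in $H^{\mathrm{lf}}_m(\tilde C_{r,m};\Z)$. Up to
a unit, this class depends only on the isotopy class of the system of arcs.

\begin{remark}[Polygon relation]\label{R:poly}
Let $P\subset D_r$ be an ideal polygon, that is, a closed disc minus finitely
many boundary points, embedded as a closed subset whose sides are arcs. Take
$m-1$ disjoint arcs which avoid $P$. Their product with $P$ is contractible and
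closed in $C_{r,m}$, so it lifts to a locally finite $(m+1)$-chain. Its
boundary has one face for each side of $P$. The sum of these oriented faces is
zero in homology.
\end{remark}

Let $E_{r,m}=\{e\in\N^{r-1}\mid e_1+\dots+e_{r-1}=m\}$. For $1\leq k\leq r-1$,
let $h_k$ be the straight arc between $p_k$ and $p_{k+1}$, and let $a_k$ be the
straight arc between $p_r$ and $p_k$. In particular $a_{r-1}=h_{r-1}$.

\begin{definition}[Multiforks]
For $e\in E_{r,m}$, the multifork $\F_e$ is the class given by $e_k$ parallel
copies of $h_k$ for each $k$, with any fixed lift and orientation. The
$\Z[x^{\pm1},d^{\pm1}]$-span of these classes is $\HH_{r,m}$.
\end{definition}

\begin{definition}[Fans]
A fan is a system of $m$ disjoint arcs, each of which starts at $p_r$ and
crosses $S$ exactly once. We orient its arcs away from $p_r$ and order them
from left to right along $S$; this orients their product. The product contains
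exactly one configuration in $S$, and we choose the lift which meets
$\tilde S$. The resulting class is written as the word that lists the arcs in
order, with powers standing for parallel copies. The standard fans are
\[
A_e=a_1^{e_1}a_2^{e_2}\cdots a_{r-1}^{e_{r-1}},\qquad e\in E_{r,m}.
\]
\end{definition}

An isotopy through fans preserves the chosen lift and orientation, so it does
not change the class. Put $\|e\|=\sum_k ke_k$.

\begin{lemma}\label{L:span}
The fan $A_e$ is a unit multiple of $\F_e$ plus a linear combination of
multiforks $\F_f$ with $\|f\|>\|e\|$. In particular, the standard fans lie in
$\HH_{r,m}$ and span it.
\end{lemma}

\begin{proof}
Consider a system of $m$ disjoint parallel copies of the arcs $a_i$ and $h_i$
which contains a copy of $a_k$ with $k\leq r-2$. Take the triangle with
vertices $p_r,p_k,p_{k+1}$ whose sides are the innermost copy of $a_k$ and new
innermost copies of $h_k$ and $a_{k+1}$. By Remark \ref{R:poly}, the class of
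the system is a sum of two classes with unit coefficients. In the first, this
copy of $a_k$ is replaced by $h_k$, and in the second by $a_{k+1}$.

Start from $A_e$ and repeat this move until only multiforks remain. Making the
first replacement every time gives $\F_e$. Each replacement of the second kind
raises an index, so all other terms have $\|f\|>\|e\|$.
\end{proof}

\section{Blanchfield pairing}\label{S:pair}

\subsection{Dual space and graded intersection}

\begin{definition}[Barcodes]
For $e\in E_{r,m}$, take $e_k$ vertical chords of the disc between $p_k$ and
$p_{k+1}$ for each $k$. An oriented lift of their product defines the barcode
$\DD_e\in H_m(\tilde C_{r,m},\partial\tilde C_{r,m};\Z)$. The
$\Z[x^{\pm1},d^{\pm1}]$-span of these classes is $\HH^\partial_{r,m}$.
\end{definition}

As in \cite{An1}, the pairing of $X\in\HH_{r,m}$ with
$Y\in\HH^\partial_{r,m}$ is
\[
\langle X,Y\rangle=\sum_{u,v\in\Z}\big((x^ud^vX)\cdot Y\big)\,x^ud^v,
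\]
where the dot is the algebraic intersection number. It is linear in $Y$, and
antilinear in $X$ for the involution which inverts the variables. The morphisms
$\gamma$ and $\alpha_{N-1}$ commute with inverting the variables, so the
pairing extends to the specialised modules.

\subsection{Dual classes of the fans}

\begin{lemma}\label{L:dual}
The standard fans form a basis of $\HH_{r,m}$. There are classes
$A_f^*\in\HH^\partial_{r,m}|_\gamma$, for $f\in E_{r,m}$, such that
$\langle A_e,A_f^*\rangle$ equals $1$ if $e=f$ and $0$ otherwise.
\end{lemma}

\begin{proof}
The configurations underlying $\F_e$ or $\DD_e$ have exactly $e_k$ points in
the open vertical strip between $p_k$ and $p_{k+1}$. So
$\langle\F_e,\DD_f\rangle=0$ for $e\neq f$.

For $e=f$, the two products meet transversely in $\prod_k e_k!$ points of
$C_{r,m}$, one for each way of matching the arcs with the chords in every
strip. Each point contributes a signed monomial to the pairing. Suppose that
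two matchings differ by a permutation $\pi$. Then their intersection signs
differ by $\operatorname{sgn}\pi$. Their monomials differ by the monodromy of
a loop which goes from one point to the other along the arcs and returns along
the chords. This loop permutes the $m$ points by $\pi^{\pm1}$, so its exponent
of $d$ has the parity of $\pi$. At $(x,d)=(1,-1)$ all contributions are
therefore equal, and
\[
\langle\F_e,\DD_e\rangle\big|_{x=1,\ d=-1}=\pm\prod_k e_k!\neq0 .
\]
Thus $\gamma\langle\F_e,\DD_e\rangle$ does not vanish at $s=q=1$, so it is
invertible in $\Lambda$.

By Lemma \ref{L:span}, the matrix $\big(\gamma\langle A_e,\DD_f\rangle\big)$
is triangular with invertible diagonal. Hence the spanning family $\{A_e\}$ is
linearly independent, and the inverse matrix gives the classes $A_f^*$ as
combinations of barcodes.
\end{proof}

\section{Identification of the quantum and homological braid actions}
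\label{S:id}

\subsection{The quadrilateral relation}
Fix $1\leq k\leq r-2$ and write $a=a_k$, $b=a_{k+1}$. Let $c$ be the arc which
descends from $p_r$ just to the left of $a$, passes under $p_k$ and ends at
$p_{k+1}$, as in Figure \ref{F:Q}. The half twist carries $p_{k+1}$ over
$p_k$. So, up to isotopy,
\begin{equation}\label{E:arcs}
\sigma_k(a)=c,\qquad\sigma_k(b)=a,
\end{equation}
and the other arcs $a_i$ are fixed.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (0,3.4) .. controls (-2.6,1.2) and (-2,-1) .. (0,-1)
  .. controls (1.2,-1) and (2.2,-0.7) .. (3,0) -- cycle;
\fill[white] (0,3.4) .. controls (-0.8,2) and (-0.8,1) .. (0,0)
  .. controls (0.8,1) and (0.8,2) .. (0,3.4);
\draw[thick] (0,3.4) .. controls (-2.6,1.2) and (-2,-1) .. (0,-1)
  .. controls (1.2,-1) and (2.2,-0.7) .. (3,0);
\draw[thick] (0,3.4) -- (3,0);
\draw[thick] (0,3.4) .. controls (-0.8,2) and (-0.8,1) .. (0,0);
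\draw[thick] (0,3.4) .. controls (0.8,2) and (0.8,1) .. (0,0);
\draw[red] (0,3.4) .. controls (-0.35,2) and (-0.35,1) .. (0,0);
\draw[red] (0,3.4) -- (0,0);
\draw[red] (0,3.4) .. controls (0.35,2) and (0.35,1) .. (0,0);
\draw[dashed] (-3,1.7) -- (3.6,1.7) node[right] {$S$};
\foreach \p in {(0,3.4),(0,0),(3,0)} {\filldraw[fill=white] \p circle (2.2pt);}
\node[above] at (0,3.45) {$p_r$};
\node[below] at (0,-0.05) {$p_k$};
\node[right] at (3.05,0) {$p_{k+1}$};
\node at (-2,0.5) {$c$};
\node at (2.55,0.9) {$b$};
\node at (-0.78,0.75) {$a'$};
\node at (0.82,0.75) {$a''$};
\node at (1.4,-0.2) {$Q$};
\end{tikzpicture}
\caption{The quadrilateral $Q$. The $j$ copies of $a$ lie in the white lens.}
\label{F:Q}
\end{figure}

\begin{lemma}\label{L:quad}
Consider a fan $U\,c\,a^j\,W$, where
\[
U=a_1^{e_1}\cdots a_{k-1}^{e_{k-1}}\,c^{\,i},\qquad
W=b^{\,l}\,a_{k+2}^{e_{k+2}}\cdots a_{r-1}^{e_{r-1}}
\]
and $i,j,l\geq0$. Then
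\[
U\,c\,a^j\,W=xt^j\;U\,a^jb\,W+(1-xt^j)\;U\,a^{j+1}\,W .
\]
\end{lemma}

\begin{proof}
Take the rightmost copy of $c$ in the fan, and a new copy of $b$ to the left of
the arcs of $W$. They bound a bigon which contains $p_k$ and the $j$ copies of
$a$, and no other puncture or arc of the fan. Draw two more copies $a'$ and
$a''$ of $a$, on the left and on the right of these $j$ copies, and remove the
open lens between them. What remains is an ideal quadrilateral $Q$ which avoids
the other $m-1$ arcs, and
\[
\partial Q=(c-a')-(b-a'').
\]
We apply Remark \ref{R:poly} to the product $U\times Q\times a^j\times W$. It
remains to compare the lifts and orientations of its four faces with those of
the corresponding fans.

\emph{Lifts.} Hold the other $m-1$ points where their arcs cross $S$. The set
$Q\cap S$ consists of a left interval, from $c$ to $a'$, and a right interval,
from $a''$ to $b$. Choose the lift of the product which lies in $\tilde S$ when
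the point of $Q$ is in the left interval. The faces of $c$ and $a'$ then carry
the lifts prescribed for fans.

Now move the point inside $Q$ from the left interval to the right one, staying
below $S$. Close this path to a loop through configurations in $S$. The loop
winds once anticlockwise around $p_k$ and around no other puncture. The moving
point makes an anticlockwise half turn around each of the $j$ points in the
lens, and no net turn around any other point. So the monodromy is $xd^j$. The
faces of $b$ and $a''$ therefore carry the prescribed lifts translated by
$xd^j$.

\emph{Orientations.} In the faces of $c$ and $a'$, the factors are already
ordered from left to right. In the faces of $b$ and $a''$, the side of $Q$ has
to be moved past $j$ one-dimensional factors. This gives the sign $(-1)^j$.

The polygon relation thus reads
\[
\big(U\,c\,a^j\,W-U\,a^{j+1}\,W\big)
-x(-d)^j\big(U\,a^jb\,W-U\,a^{j+1}\,W\big)=0.\qedhere
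\]
\end{proof}

\subsection{Braid group action}
In the next statement we omit the letters other than $a,b,c$, since they are
the same in every term.

\begin{proposition}\label{P:twist}
For $i,j\geq0$ and $y=xt^j$ we have
\begin{equation}\label{E:twist}
\sigma_k(a^ib^j)=c^ia^j=
\sum_{l=0}^i\binom il_{t}\,y^{i-l}\,(y;t)_l\;a^{j+l}b^{i-l}.
\end{equation}
\end{proposition}

\begin{proof}
The first equality follows from \eqref{E:fix} and \eqref{E:arcs}. We prove the
second by induction on $i$, for all $j$ and with any power of $b$ appended on
the right. The case $i=0$ is trivial. Lemma \ref{L:quad} gives
\[
c^{i+1}a^j=y\;c^ia^jb+(1-y)\;c^ia^{j+1}.
\]
By induction, the coefficient of $a^{j+l}b^{i+1-l}$ on the right is
\begin{multline*}
y\binom il_{t}y^{i-l}(y;t)_l+(1-y)\binom i{l-1}_{t}(yt)^{i+1-l}(yt;t)_{l-1}\\
=\left(\binom il_{t}+t^{i+1-l}\binom i{l-1}_{t}\right)y^{i+1-l}\,(y;t)_l ,
\end{multline*}
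where terms with an out-of-range binomial coefficient are zero. The bracket
equals $\binom{i+1}l_{t}$ by Pascal's rule.
\end{proof}

The term $l=0$ of \eqref{E:twist} is a unit multiple of $a^jb^i$, and the other
terms contain fewer copies of $b$. By triangularity, $\sigma_k$ maps
$\HH_{r,m}$ onto itself. So the subgroup
$B_{r-1}=\langle\sigma_1,\dots,\sigma_{r-2}\rangle$ acts on $\HH_{r,m}$.

\subsection{Comparison with the \texorpdfstring{$R$}{R}-matrix}
Quantum factorials are invertible in $\Lambda$. So the rescaled vectors
\[
u_e=\bigotimes_{k=1}^{r-1}
\Big(s^{ke_k}\,q^{-e_k(e_k-1)/2}\,[e_k]_q!\;v_{e_k}\Big),
\qquad e\in\N^{r-1},
\]
form a basis of $\hat V^{\otimes(r-1)}\otimes\Lambda$.

\begin{corollary}\label{C:id}
For $\tau\in B_{r-1}$ and $e,f\in E_{r,m}$, the pairing
$\langle\tau A_e,A_f^*\rangle$ is the coefficient of $u_f$ in
$\varphi_{r-1}(\tau)u_e$.
\end{corollary}

\begin{proof}
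For $X\in\HH_{r,m}$, put $\Theta(X)=\sum_f\langle X,A_f^*\rangle u_f$. By
Lemma \ref{L:dual} and antilinearity,
\[
\Theta(A_e)=u_e,\qquad\Theta(xX)=s^{-2}\,\Theta(X),\qquad
\Theta(tX)=q^2\,\Theta(X).
\]
We must show that $\Theta$ is $B_{r-1}$-equivariant. It is enough to compare
the action of $\sigma_k$ on $A_e$ and on $u_e$.

Let $(e_k,e_{k+1})=(i,j)$ and $z=s^{-2}q^{2j}$. The product in \eqref{E:R}
equals $s^lq^{-lj-l(l-1)/2}(z;q^2)_l$. So the $l^{th}$ coefficient of
\eqref{E:R} is
\[
s^{l-i-j}\,q^{2(i-l)(j+l)-lj}\,\qbin{j+l}{l}\,(z;q^2)_l .
\]
Passing to the rescaled basis multiplies it by
\[
(sq^l)^{j+l-i}\,\frac{[i]_q!\,[j]_q!}{[j+l]_q!\,[i-l]_q!}.
\]
Using \eqref{E:binom}, the result is
\[
s^{-2(i-l)}\,q^{(i-l)(2j+l)}\,\qbin il\,(z;q^2)_l
=\binom il_{q^2}z^{i-l}\,(z;q^2)_l .
\]
This is the $l^{th}$ coefficient of \eqref{E:twist} with $x$ replaced by
$s^{-2}$ and $t$ by $q^2$.
\end{proof}

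\section{Homological model for the coloured Jones polynomial}\label{S:model}

We now prove Theorems \ref{T:spec} and \ref{T:glob}. Take $r=2n$ and
$m=n(N-1)$.

\subsection{(Step I) The two homology classes}
For $e\in\Omega$, let
\[
\hat e=(e_1,\dots,e_n,\ N-1-e_2,\dots,N-1-e_n).
\]
This sequence has $2n-1$ entries. Their sum is $n(N-1)$ because $e_1=N-1$, so
$\hat e\in E_{2n,n(N-1)}$. Moreover, the last $n-1$ entries of $\hat e$
determine $e$.

\begin{definition}
The globalised classes are
\[
\mathscr F^N_n=\sum_{e\in\Omega}A_{\hat e},\qquad
\mathscr G^N_n=[N]_q\sum_{e\in\Omega}\kappa_e\,A^*_{\hat e}.
\]
The specialised classes $\tilde{\mathscr F}^N_n$ and $\tilde{\mathscr G}^N_n$
are their images under extension of scalars along $\alpha_{N-1}$ and
$\delta_{N-1}$ respectively.
\end{definition}

These classes depend only on $n$ and $N$. By Lemmas \ref{L:span} and
\ref{L:dual}, they lie in the modules required by the two theorems.

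\subsection{(Step II) The intersection formula}
Let $\beta\in B_n$. Since $n\leq 2n-1$, the braid $\beta\cup\unit_n$ lies in
the subgroup $B_{2n-1}$ of $B_{2n}$. It acts on $\hat V^{\otimes(2n-1)}$ as
$\varphi_n(\beta)\otimes\mathrm{Id}^{\otimes(n-1)}$, so it does not change the
last $n-1$ indices. Rescaling a basis does not change diagonal entries. Hence
Corollary \ref{C:id} gives, for $e,f\in\Omega$,
\[
\big\langle(\beta\cup\unit_n)A_{\hat e},A^*_{\hat f}\big\rangle=
\begin{cases}\beta_e&\text{if }e=f,\\ 0&\text{otherwise.}\end{cases}
\]
Summing over $e$ and $f$, we obtain
\[
\big\langle(\beta\cup\unit_n)\mathscr F^N_n,\mathscr G^N_n\big\rangle
=[N]_q\sum_{e\in\Omega}\kappa_e\,\beta_e .
\]
Applying $\delta_{N-1}$ and Lemma \ref{L:open} gives the formula of
Theorem \ref{T:glob}. The specialised action and pairing are defined by
extension of scalars along $\alpha_{N-1}=\delta_{N-1}\circ\gamma$, so
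\[
\big\langle(\beta\cup\unit_n)\tilde{\mathscr F}^N_n,
\tilde{\mathscr G}^N_n\big\rangle|_{\alpha_{N-1}}
=\delta_{N-1}\big\langle(\beta\cup\unit_n)\mathscr F^N_n,
\mathscr G^N_n\big\rangle .
\]
This gives Theorem \ref{T:spec} and completes both proofs. \qed

\begin{remark}[The trefoil]
For $n=N=2$ we have $\mathscr F^2_2=a_1a_3+a_1a_2$. By \eqref{E:twist}, the
coefficient of $a_1a_3$ in $\sigma_1^3(a_1a_3)$ is $1-x+x^2-x^3$. The fan
$a_1a_2$ is fixed by $\sigma_1$ after specialisation, since $\alpha_1(xt)=1$.
The pairing replaces $x$ by $q^{-2}$, so for $\beta=\sigma_1^3$ the model gives
\[
q^{-3}\big(q\,(1-q^{-2}+q^{-4}-q^{-6})+q^{-1}\big)=q^{-2}+q^{-6}-q^{-8},
\]
which is the Jones polynomial of the trefoil.
\end{remark}

\end{document}
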